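# Encoding complexity and field size of linear network coding with any number of multicast sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Cai, Feng and Yuen bounded the number of encoding links, the field size and the construction time for acyclic networks with two unit-rate multicast sessions. They left the case of more sessions open. We obtain all three kinds of bound for scalar linear codes with any number $k$ of sessions and $N$ demands. The number of encoding links is bounded by a function of $k$ and $N$, independent of both the network and the field. For fixed $k$ and $N$, linear solvability is decidable in polynomial time with no restriction on the field size. A field of size $2^{2^{O(k^2N)}}$ always suffices, and for every fixed $k\ge3$ the worst-case field size is $2^{2^{\Theta(N)}}$.

## 1. Introduction

### The model

We use the model of [1], with $k$ sessions in place of two. A *$(k,N)$-network* is a finite acyclic directed multigraph with unit-capacity links, $k$ messages and $N$ demands. Each message enters its source node through an imaginary *source link*. A demand consists of a node and a message, and is represented by an imaginary *sink link* leaving that node. The link set $E$ includes the imaginary links. Every non-source link has an incoming link, and every message is demanded.

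A *solution over a field $F$* assigns a vector in $F^k$ to each link, subject to two conditions. The source and sink links of message $i$ receive the $i$th unit vector. The vector of each non-source link lies in the span of the vectors of its incoming links.

A non-source link is an *encoding link* if its vector differs from that of every incoming link. A network is *solvable* if it has a solution over some finite field. Thus "solution" always means scalar linear solution.

### Previous results

For $k=2$, Wang and Shroff [2] showed that solvability is decidable in polynomial time. Song, Cai, Feng and Yuen [1] showed that:

- a solution can be found in time $O(|E|)$;
- $\max\{3,2N-2\}$ encoding links suffice;
- any field with at least $\max\{2,\lfloor\sqrt{2N-7/4}+1/2\rfloor\}$ elements suffices.

They gave matching examples for the last two bounds and noted that their characterization fails for $k>2$.

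For a single multicast session of rate $h$ with $t$ receivers, Langberg, Sprintson and Bruck [3] showed that $h^3t^2$ encoding nodes suffice.

For more than two sessions, the strongest general positive result I know is due to Iwama, Nishimura, Paterson, Raymond and Yamashita [4]. They give a polynomial-time algorithm for a constant number of source–sink pairs, **provided that the field size is also bounded by a constant**. Cai and Han [5] treat a special class of three-pair networks.

When the number of terminals is unbounded, linear solvability is NP-hard [6], networks can encode arbitrary polynomial systems [7], and doubly exponential alphabets can be necessary [8].

### New results

Throughout, $k\ge2$, and
$$m=kN,\qquad B=(m+1)\binom{(k+1)m+1}{m}\le (m+1)\bigl(e(k+2)\bigr)^{m}.$$
Implied constants are absolute unless indicated by a subscript.

**Theorem 1.** Let $G$ be a $(k,N)$-network.

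**(a)** If $G$ has a solution over a field $F$, then it has a solution over the same field with at most $2^{O(m\log^2m)}$ encoding links.

**(b)** If $G$ is solvable, then it has a solution with at most $B$ encoding links over a field of size at most $2^{2^{O(k^2N)}}$.

**(c)** In deterministic time $O_{k,N}(|E|^{m+1})$ one can decide whether $G$ is solvable. If it is, one can construct in the same time a solution with the minimum possible number of encoding links, and also a solution over the smallest possible field.

**Theorem 2.** For every $j\ge1$ there is a solvable $(3,5j+14)$-network whose smallest field has exactly $2^{2\cdot3^{j-1}}$ elements.

Let $q(k,N)$ be the supremum of the smallest field size over all solvable networks with at most $k$ messages and at most $N$ demands. The two theorems give the following.

**Corollary 3.** For $k\ge3$ and $N\ge19$,
$$\lfloor (N-14)/5\rfloor\le\log_2\log_2q(k,N)\le O(k^2N).$$
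In particular, $\log\log q(k,N)=\Theta_k(N)$.

Theorem 1 extends the three kinds of result in [1] to any number of sessions, and removes the bounded-field hypothesis of [4]. To my knowledge, even the finiteness of $q(k,N)$ for general $k\ge3$, and polynomial-time linear solvability of general three-pair networks, are new. Theorem 2 uses classical constructions. Its purpose is to show that the field-size bound has the right order in $N$.

I do not claim that the bounds on encoding links are tight. For $k=2$ the specialized bounds of [1] remain sharper. Nonlinear codes are not treated.

The proofs use the theorems of Menger and Dilworth, basic dimension theory of varieties, and the effective results stated in Section 5.

## 2. Reduced circuits

A *circuit* is a finite acyclic digraph with designated *inputs* of in-degree 0 and *outputs* of out-degree 0. These are its *terminals*, and the other vertices are *internal*. Subgraphs and subdivisions always retain the terminals.

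Given arc weights in $F$, the *transfer matrix* has a row for each output and a column for each input. Each entry is the sum, over paths from the input to the output, of the product of the weights on the path. Every vertex carries a row vector defined in the same way. A circuit *realizes* a matrix over $F$ if that matrix is its transfer matrix for some weights in $F$.

The line graph $\mathcal L(G)$ is a circuit whose inputs are the source links and whose outputs are the sink links. Let $M$ be the $N\times k$ *demand matrix*, whose rows are the demanded unit vectors. Then $G$ has a solution over $F$ exactly when $\mathcal L(G)$ realizes $M$ over $F$.

**Lemma 4.** The least number of encoding links in a solution over $F$ equals the least number of vertices of in-degree at least 2 in a subgraph of $\mathcal L(G)$ realizing $M$ over $F$.

*Proof.* Given a solution, keep only one suitable incoming arc at each non-source link that is not an encoding link. This gives one inequality.

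Conversely, take a realizing subgraph. Delete arcs as long as it still realizes $M$, and discard isolated internal vertices. In a realization, every remaining vertex carries a nonzero vector. Rescale each vector so that its first nonzero coordinate is 1. This preserves all spans and all terminal vectors. A vertex of in-degree 1 now carries the same vector as its predecessor. Finally, in topological order, let each link outside the subgraph copy one of its incoming links. ∎

For the rest of this section and in Sections 3 and 4, $M$ may be any $N\times k$ matrix. Call a circuit *reduced for $(M,F)$* if:

1. it realizes $M$ over $F$;
2. every such realization has all weights nonzero;
3. every internal vertex has total degree at least 3.

A reduced circuit has no parallel arcs, and each of its arcs lies on an input–output path.

Every circuit realizing $M$ over $F$ contains a subdivision of a reduced circuit. To obtain it, delete arcs while possible, discard isolated internal vertices, and suppress internal vertices of in-degree and out-degree 1. By Lemma 4, it suffices to bound the number $n$ of internal vertices of a reduced circuit, because such a circuit gives a solution with at most $n+N$ encoding links.

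**Lemma 5.** In a reduced circuit, any set $C$ of arcs, no two of which lie on a common directed path, has at most $m$ elements.

*Proof.* Take a realization and vary only the weights $x_e$ for $e\in C$. The transfer matrix has the form $M_0+\sum_{e\in C}x_eT_e$, with fixed $N\times k$ matrices $M_0$ and $T_e$. If $|C|>m$, there is a nontrivial relation $\sum c_eT_e=0$. Adding a suitable multiple of $(c_e)$ to $(x_e)$ makes a weight zero without changing the transfer matrix. This is a contradiction. ∎

### Slices

Let $\Gamma$ be reduced, with internal vertices $v_1,\dots,v_n$ in topological order, where $n\ge1$. For $0\le t\le n$, let $C_t$ be the set of arcs leaving the set consisting of the inputs and $v_1,\dots,v_t$. Every input–output path contains exactly one arc of $C_t$. Hence $1\le|C_t|\le m$.

For $s\le t$, the *slice* $\Gamma(s,t)$ has internal vertices $v_{s+1},\dots,v_t$ and arcs $C_s\cup\dots\cup C_t$. Each arc of $C_s$ is given its own new tail, which is an input. Each arc of $C_t$ is given its own new head, which is an output.

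Give each one-vertex slice $\Gamma(t-1,t)$ its own tuple $\eta_t$ of weights, and let $W_t(\eta_t)$ be its transfer matrix. Put
$$W_{s,t}(\eta)=W_t(\eta_t)\cdots W_{s+1}(\eta_{s+1}),\qquad W_{s,s}=I.$$
For $s<t$, this is the transfer matrix of $\Gamma(s,t)$ when each arc receives the product of its weights in the one-vertex slices. Every weighting of $\Gamma(s,t)$ arises in this way.

Consequently, realizations of $M$ by $\Gamma$ are described by the $m$ equations
$$A_{\rm out}\,W_{0,n}(\eta)\,A_{\rm in}=M, \tag{1}$$
where $A_{\rm in}$ and $A_{\rm out}$ are fixed $0/1$ incidence matrices. Since $\Gamma$ is reduced, **no solution of (1) over $F$ has a zero coordinate.**

A *linkage* is a family of vertex-disjoint input–output paths. Let $r(s,t)$ be the maximum size of a linkage in $\Gamma(s,t)$. We use three facts.

- We have $1\le r(s,t)\le m$, and $r$ cannot decrease on passing to a subinterval.
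- We have $\operatorname{rank}W_{s,t}\le r(s,t)$. To see this, split each path at its first vertex in a minimum separator and apply Menger's theorem.
- *Routing along a linkage* means giving its arcs weight 1 and all other arcs weight 0. Since internal degrees are at least 3, this gives weight 0 to some arc at every internal vertex.

## 3. Algebraically closed fields

**Proposition 6.** Let $K$ be algebraically closed. A circuit reduced for $(M,K)$ has at most $B-m-2$ internal vertices.

The proof divides the circuit into at most $m+1$ stretches on which the weights can be taken generic. Two monotone invariants then bound the length of each stretch.

### Generic stretches

Let $\Omega\supset K$ be algebraically closed and of infinite transcendence degree over $K$. The solution set of (1) is nonempty and is defined by $m$ equations, so its components have codimension at most $m$. Let $\theta=(\theta_1,\dots,\theta_n)$, with coordinates in $\Omega$, be a generic point over $K$ of one component.

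Call $t$ *free* if the coordinates of $\theta_t$ are algebraically independent over $K(\theta_1,\dots,\theta_{t-1})$. By additivity of transcendence degree, at most $m$ indices are not free.

Fix $a<b$ such that $a+1,\dots,b$ are all free. Let $K'$ be the algebraic closure of $K(\theta_1,\dots,\theta_a)$ in $\Omega$, and put $U=W_{0,a}(\theta)A_{\rm in}$. For $a\le t\le b$ define
$$\mathcal X_t=\overline{\{W_{a,t}(\eta)U:\eta\text{ arbitrary}\}}\subseteq\Omega^{C_t\times k},$$
where the bar denotes Zariski closure. This variety is irreducible, is defined over $K'$, and has dimension at most $km$. For all $\eta$ and $a\le s\le t\le b$,
$$W_{s,t}(\eta)\mathcal X_s\subseteq\mathcal X_t. \tag{2}$$

**Lemma 7.** Let $a<u\le b$, and let $\eta_u^0$ be a $0/1$ tuple with a zero coordinate. Then $\{W_{a,b}(\eta)U:\eta_u=\eta_u^0\}$ is not dense in $\mathcal X_b$.

*Proof.* By freeness, $W_{a,b}(\theta)U$ is a generic point of $\mathcal X_b$ over $K'$. By Chevalley's theorem, the set in the statement is constructible over $K'$. If it were dense, it would contain this generic point.

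We could then replace $\theta_{a+1},\dots,\theta_b$ and obtain a solution of (1) over $\Omega$ with a zero coordinate. By the Nullstellensatz there would be such a solution over $K$, which is impossible. ∎

For $a\le s\le t\le b$ put
$$d(s,t)=\max_\eta\ \dim\overline{W_{s,t}(\eta)\mathcal X_s}\ \in\{0,\dots,km\}.$$
The maximum is attained on a dense open set of $\eta$. This follows from the fibre dimension theorem applied to the map $(\eta,X)\mapsto(\eta,W_{s,t}(\eta)X)$, where $X\in\mathcal X_s$.

Like $r$, the function $d$ cannot decrease on passing to a subinterval. For the right endpoint, this holds because a linear map cannot increase dimension. For the left endpoint, it follows from (2).

**Lemma 8.** If $a\le s<u\le t\le b$, then
$$r(s,u-1)>r(s,t)\qquad\text{or}\qquad d(u,t)>d(s,t).$$

*Proof.* Suppose not. By monotonicity, $r(s,u-1)=r(s,t)=:r$ and $d(u,t)=d(s,t)$. Let $\eta^0$ be the $0/1$ weights that route $\Gamma(s,t)$ along a linkage of size $r$. Write
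$$P=W_{s,u-1}(\alpha),\qquad \Lambda=W_u(\eta_u^0),\qquad Q=W_{u,t}(\beta),$$
where $\alpha$ and $\beta$ vary independently.

The following conditions hold simultaneously on a dense open set of pairs $(\alpha,\beta)$:
$$\operatorname{rank}(Q\Lambda P)\ge r,\qquad \dim\overline{P\mathcal X_s}=d(s,u-1).$$
Indeed, the first is an open condition that holds at $\eta^0$, and the second holds generically. Take such a pair.

Since $\operatorname{rank}P\le r(s,u-1)=r$, the map $Q\Lambda$ is injective on the column space of $P$. Therefore
$$\dim\overline{Q\Lambda P\mathcal X_s}=\dim\overline{P\mathcal X_s}=d(s,u-1)\ge d(s,t)=d(u,t)\ge\dim\overline{Q\mathcal X_u}.$$
By (2), $Q\Lambda P\mathcal X_s\subseteq Q\mathcal X_u$. Since $\overline{Q\mathcal X_u}$ is irreducible, it follows that
$$\overline{Q\Lambda P\mathcal X_s}=\overline{Q\mathcal X_u}. \tag{3}$$

Let $\mathcal X'$ be the closure of $\{W_{a,t}(\eta)U:\eta_u=\eta_u^0\}$. It contains the left side of (3). Hence it contains $W_{u,t}(\beta)\mathcal X_u$ for a dense set of $\beta$, and therefore for all $\beta$. Thus $\mathcal X'=\mathcal X_t$.

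Applying $W_{t,b}$ with arbitrary weights, we find that $\{W_{a,b}(\eta)U:\eta_u=\eta_u^0\}$ is dense in $\mathcal X_b$. Since $\eta_u^0$ has a zero coordinate, this contradicts Lemma 7. ∎

### Proof of Proposition 6

We use the Erdős–Szekeres recursion. We claim that for integers $i,j\ge0$ and $a\le s\le t\le b$,
$$r(s,t)>m-i\ \text{ and }\ d(s,t)>km-j\quad\Longrightarrow\quad t-s\le\binom{i+j}{i}-2. \tag{4}$$

This is vacuous if $i=0$ or $j=0$. Otherwise, use induction on $i+j$. Put
$$g_1=\binom{i+j-1}{i-1},\qquad g_2=\binom{i+j-1}{i}.$$
Suppose that the hypotheses of (4) hold but $t-s\ge g_1+g_2-1$. Take $u=s+g_1$, so that $s<u\le t$.

The interval $(s,u-1)$ has length $g_1-1$ and satisfies $d(s,u-1)>km-j$. The induction hypothesis for $(i-1,j)$ therefore gives
$$r(s,u-1)\le m-i+1\le r(s,t).$$
The interval $(u,t)$ has length at least $g_2-1$ and satisfies $r(u,t)>m-i$. The induction hypothesis for $(i,j-1)$ gives
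$$d(u,t)\le km-j+1\le d(s,t).$$
Together these contradict Lemma 8, which proves (4).

Taking $i=m$ and $j=km+1$ gives $b-a\le\binom{(k+1)m+1}{m}-2$. There are at most $m$ non-free indices and at most $m+1$ runs of free indices. Hence
$$n\le m+(m+1)\left[\binom{(k+1)m+1}{m}-2\right]=B-m-2.\qquad∎$$

## 4. Arbitrary fields

To stay over a given field, we replace the genericity argument by an explicit change of weights. Put
$$\kappa=3m^3+1,\qquad L=3+3m^3\kappa^{\lceil\log_2m\rceil}.$$

**Proposition 9.** For any field $F$, a circuit reduced for $(M,F)$ has fewer than $L^{2m}$ internal vertices.

Since $\log L=O(\log^2m)$, this proposition and Lemma 4 prove Theorem 1(a).

**Lemma 10.** Let $Q_1,\dots,Q_r$ be a maximum linkage in a circuit $H$, and let $T$ be a transfer matrix of $H$. Then $T=YT'$ for some matrix $Y$ and some transfer matrix $T'$ of $H$ whose rows vanish except at the ends of the $Q_a$. Dually, $T=T''Y'$, where $T''$ is a transfer matrix of $H$ whose columns vanish except at the starts of the $Q_a$.

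*Proof.* Menger's theorem gives a set $\Sigma=\{\sigma_1,\dots,\sigma_r\}$, with $\sigma_a\in Q_a$, that meets every input–output path. Let $y_a$ be the row vector of total weights of the paths from the inputs to $\sigma_a$ that meet $\Sigma$ only at $\sigma_a$. Splitting paths at their first vertex in $\Sigma$ shows that every row of $T$ lies in the span of the $y_a$.

Let $R$ be the set of vertices reachable from an input by a path avoiding $\Sigma$. It contains no output, and no vertex following $\sigma_a$ on $Q_a$.

Keep the weights of the arcs with tail in $R$. Their heads lie in $R\cup\Sigma$. Give weight 1 to the arcs of each $Q_a$ after $\sigma_a$, and weight 0 to all remaining arcs. The end of $Q_a$ now carries $y_a$, and the other outputs carry 0. This gives $T'$. Reversing all arcs gives the dual statement. ∎

*Proof of Proposition 9.* Suppose $n\ge L^{2m}$.

**Step 1: a homogeneous interval.** By Lemma 5 and Dilworth's theorem, the arcs of $\Gamma$ are covered by input–output paths $P_1,\dots,P_m$, with repetitions allowed. Their restrictions cover every slice.

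The connected components of $\Gamma(s,t)$, ignoring directions, thus define a partition of $\{1,\dots,m\}$. Passing to a subinterval refines this partition. Let $c(s,t)$ be the number of components. Then $r+c$ takes values in $\{2,\dots,2m\}$ and cannot decrease on passing to a subinterval.

Start with an interval of length $L^{2m}$ and divide it into $L$ equal parts. If some part has a larger value of $r+c$, pass to that part and repeat. This can happen at most $2m-2$ times. We reach an interval whose $L$ nonempty parts all have the same partition and the same value of $r$ as the whole interval.

In the slice for this interval, choose a component $H$ containing an internal vertex of the second part. Then $H$ is a concatenation of connected circuits $H_1,\dots,H_L$, which we call *blocks*.

Maximum linkage size is additive over components, and for each component it cannot decrease on passing to a part. Therefore $H$ and all its blocks have the same maximum linkage size, which we call $r$. Fix a linkage $Q_1,\dots,Q_r$ of $H$. It restricts to a maximum linkage of each block.

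Let $J$ be a concatenation of consecutive blocks. Call an $r\times r$ matrix *available in $J$* if $J$ realizes it between the starts and ends of the linkage, with all other rows and columns zero. Diagonal matrices are always available. Available matrices multiply under concatenation.

Define a digraph $D(J)$ on $\{1,\dots,r\}$ as follows. For $a\ne b$, it has the arc $a\to b$ if $I+\lambda E_{ba}$ is available in $J$ for every $\lambda\in F$. Here $E_{ba}$ is a matrix unit.

**Step 2: if $J$ has $m$ blocks, then $D(J)$ is strongly connected.** Fix an input of $J$. At each block boundary, consider the set of indices $i$ for which the arc of $P_i$ at that boundary is reachable from this input.

This set is initially nonempty and never shrinks. Unless it already includes all the paths $P_i$ in $H$, it grows in the next block, because connectivity gives a common vertex of a path in the set and a path outside it. Hence every input of $J$ reaches every output of $J$.

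Take a path from the start of $Q_a$ to the end of $Q_b$. Whenever two successive visits of this path to the linkage lie on different paths $Q_{a'}$ and $Q_{b'}$, the subpath between them has no interior vertex on the linkage. Route along the linkage, and give this subpath total weight $\lambda$. This realizes $I+\lambda E_{b'a'}$. Thus $D(J)$ contains a walk from $a$ to $b$.

**Step 3: halving the diameter.** Let $J$ be the concatenation of $J_1,\dots,J_\kappa$, and suppose each $D(J_i)$ has diameter at most $2\delta$. We show that $D(J)$ has diameter at most $\delta$.

An ordered triple $(a,b,c)$ of distinct indices *occurs* in $J_i$ if $a\to b$ and $b\to c$ are arcs of $D(J_i)$. Call it *rare* if it occurs in at most three of the $J_i$. Since $\kappa>3m^3$, there is an index $i$ such that no rare triple occurs in $J_i$.

If a triple is not rare, use four of its occurrences to implement the commutator identity
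$$(I+\lambda E_{cb})(I+E_{ba})(I-\lambda E_{cb})(I-E_{ba})=I+\lambda E_{ca},$$
and implement the identity matrix elsewhere. So $D(J)$ contains $D(J_i)$, together with a shortcut for each two-arc path of $D(J_i)$. This proves the assertion.

By Steps 2 and 3, every transvection $I+\lambda E_{ba}$ is available in any $m\kappa^{\lceil\log_2m\rceil}$ consecutive blocks.

**Step 4: every $r\times r$ matrix is available in $H_3\cdots H_{L-1}$.** In a nonzero matrix, at most one row addition and one column addition make the top left entry nonzero. A further $2(r-1)$ additions clear the rest of the first row and column.

By induction, every $r\times r$ matrix is a product of at most $r(r+1)$ transvections and one, possibly singular, diagonal matrix. This is at most $3m^2$ factors, and $L-3=3m^2\cdot m\kappa^{\lceil\log_2m\rceil}$.

**Step 5: making a weight zero.** Take a realization of $M$. Write the transfer matrix of $H$ as $T_LT_{\rm mid}T_1$, where $T_1$ and $T_L$ belong to the first and last blocks. By Lemma 10, it equals
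$$T_L''\,(Y'T_{\rm mid}Y)\,T_1'.$$
Because of the zero columns of $T_L''$ and the zero rows of $T_1'$, only the $r\times r$ submatrix $Z$ of $Y'T_{\rm mid}Y$ indexed by the linkage affects this product.

Realize $T_1'$ in $H_1$, route along the linkage in $H_2$, realize $Z$ in $H_3\cdots H_{L-1}$, and realize $T_L''$ in $H_L$. The transfer matrix of $H$ is unchanged, so $\Gamma$ still has transfer matrix $M$. But $H_2$ contains an internal vertex, so some weight is now zero. This contradicts the assumption that $\Gamma$ is reduced. ∎

## 5. The field size

We use three published results. The degree of an affine variety means the sum of the degrees of its irreducible components.

- **Bézout's inequality** [9]. The degree of the common zero set of nonconstant polynomials is at most the product of their degrees. Taking the closure of a linear projection does not increase degree.
- **The effective Nullstellensatz** [10]. Let $f_i$ be polynomials of degree at most 3 in $\nu\ge2$ variables over any field, with no common zero in its algebraic closure. Then $1=\sum g_if_i$ with $\deg g_i\le3^\nu$.
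- **The arithmetic Nullstellensatz** [11, Theorem 1]. Let $f_1,\dots,f_s\in\mathbb Z[z_1,\dots,z_\nu]$ have degree at most 2, coefficients of absolute value at most $e^h$, and no common complex zero. Then the ideal they generate over $\mathbb Z$ contains a nonzero integer $a$ with
$$\log|a|\le4\nu(\nu+1)2^\nu\bigl(h+\log s+2(\nu+7)\log(\nu+1)\bigr).$$

Applying these results with one variable per arc would cost an extra exponential. We therefore first reduce the number of variables to $O(km)$.

Let $\Gamma$ be any circuit with $k$ inputs, $N$ outputs and $S\ge2$ arcs. Let $M$ be a $0/1$ matrix, and put $\tau=S^{m+1}$.

**Lemma 11.** Suppose $\Gamma$ realizes $M$ over an algebraically closed field $K$. Let $A\subseteq K$ have more than $\tau$ elements. Then all but at most $m$ weights can be fixed to values in $A$ so that the set of completions to a realization of $M$ is finite and nonempty.

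*Proof.* Fix as many weights as possible to values in $A$, subject to the variety $V$ of completions being nonempty. By maximality, no coordinate of a point of $V$ belongs to $A$.

Suppose $V$ has a component $Z$ of dimension $\delta\ge1$. By Bézout's inequality, $\deg Z\le S^m$. Choose coordinates $y=(y_1,\dots,y_\delta)$ forming a transcendence basis on $Z$.

For each other coordinate $z$, the closure of the projection of $Z$ to $(y,z)$ is a hypersurface of degree at most $S^m$, whose equation involves $z$. Let $g(y)$ be the product of the leading coefficients of these equations, each viewed as a polynomial in its own $z$. Then $g\ne0$ and $\deg g\le\tau$.

The ring $K[Z][1/g]$ is integral over $K[y][1/g]$. Hence every $y$ with $g(y)\ne0$ lifts to a point of $Z$. Since $|A|>\deg g$, some such $y$ lies in $A^\delta$. This contradicts maximality.

Thus $V$ is finite. It is nonempty and is defined by $m$ equations, so at most $m$ variables remain. ∎

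Let $e_1,\dots,e_c$, with $c\le m$, be the arcs whose weights remain unknown, in topological order. Introduce a variable $x_j$ for the weight of $e_j$. Introduce also a row vector $y_j$ of $k$ variables, representing $x_j$ times the vector at the tail of $e_j$. Completions correspond bijectively to solutions of
$$y_j=x_j\Bigl(a_j+\sum_{i<j}t_{ji}y_i\Bigr)\quad(1\le j\le c),\qquad M=M_0+\sum_{j=1}^cb_jy_j. \tag{5}$$
The entries of the rows $a_j$, the scalars $t_{ji}$, the columns $b_j$ and the matrix $M_0$ are sums of weights of paths using only fixed arcs.

Put $\nu=(k+1)m$. System (5) has at most $\nu$ variables. It consists of at most $km$ equations of degree at most 2 and $m$ equations of degree at most 1.

**Proposition 12.** If $\Gamma$ realizes $M$ over $\overline{\mathbb F}_p$ for some prime $p$, then it realizes $M$ over a finite field $\mathbb F_q$ with
$$\log q\le2^{O(km)}S^2.$$
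The implied constant is effective.

*Proof.* We first find a prime $\ell$ with $\log\ell\le2^{O(km)}S^2$ such that $\Gamma$ realizes $M$ over $\overline{\mathbb F}_\ell$.

If $p\le\tau$, take $\ell=p$. Otherwise apply Lemma 11 with $A=\{0,1,\dots,\tau\}$, and regard the fixed weights as integers. Then (5) becomes an integer system $\{f_i=0\}$ that has a solution in characteristic $p$. We view it as a system in exactly $\nu$ variables. There are at most $2^S$ paths between any two vertices, so its coefficients have absolute value at most $e^h$, where
$$h=S\log(2\tau)+1=O(mS^2).$$

*Case 1: the system has no complex solution.* The integer $a$ from the arithmetic Nullstellensatz is divisible by $p$, as we see by evaluating at the solution in characteristic $p$. Thus $\log p\le2^{O(km)}S^2$, and we take $\ell=p$.

*Case 2: the system has a complex solution.* Consider $\sum g_if_i=1$, with $\deg g_i\le3^\nu$, as a linear system for the coefficients of the $g_i$. It has $R=2^{O(\nu^2)}$ equations and no rational solution.

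Its augmented matrix therefore has a nonzero minor $\Delta$ whose order exceeds the rank of its coefficient matrix. This minor satisfies $|\Delta|\le(Re^h)^R$. By Chebyshev's estimate for the product of the primes, there is a prime $\ell\nmid\Delta$ with $\ell=O(1+\log|\Delta|)$. Thus $\log\ell=O(\nu^2+\log h)$, which is within the required bound.

The linear system remains inconsistent in characteristic $\ell$. By the effective Nullstellensatz, (5) has a solution over $\overline{\mathbb F}_\ell$.

We have now found $\ell$ in every case. Let $q_0$ be the least power of $\ell$ exceeding $\tau$, so that $q_0\le\ell\tau$. Apply Lemma 11 again, with $K=\overline{\mathbb F}_\ell$ and $A=\mathbb F_{q_0}$.

The resulting system (5) has coefficients in $\mathbb F_{q_0}$ and a finite nonempty solution set. By Bézout's inequality, it has at most $2^{km}$ solutions. The Frobenius map $z\mapsto z^{q_0}$ permutes these solutions, so each is defined over an extension of $\mathbb F_{q_0}$ of degree at most $2^{km}$. Hence we may take
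$$\log q\le2^{km}\log(\ell\tau)\le2^{O(km)}S^2.\qquad∎$$

*Proof of Theorem 1(b).* Suppose $G$ has a solution over a finite field of characteristic $p$. Then $\mathcal L(G)$ contains a subdivision of a circuit $\Gamma$ reduced for $(M,\overline{\mathbb F}_p)$.

By Proposition 6, $\Gamma$ has at most $n+N\le B$ vertices of in-degree at least 2. It has $S\le m(n+1)\le mB$ arcs, since every arc belongs to some $C_t$.

As $\log B=O(km)$, Proposition 12 gives a realization of $M$ by $\Gamma$ over a field with $\log q\le2^{O(km)}=2^{O(k^2N)}$. Lemma 4 gives a solution over this field with at most $B$ encoding links. ∎

## 6. The algorithm

We search for a pattern of bounded size, in the spirit of [4]. The search is a version of the pebbling method of Fortune, Hopcroft and Wyllie [12]. Lemma 5 limits the number of pebbles to $m$.

*Proof of Theorem 1(c).* Let $\mathcal P$ be the finite list of circuits that have $k$ inputs, $N$ outputs, no parallel arcs and fewer than $L^{2m}$ internal vertices, and that satisfy the conclusion of Lemma 5. By Proposition 9, it includes every reduced circuit over every field.

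For each $\Gamma\in\mathcal P$ and each demand matrix $M$, determine whether $\Gamma$ realizes $M$ over a finite field. If so, store a realization over the smallest such field. Proposition 12 makes this a finite computation, and its cost depends only on $k$ and $N$.

Next, test which members of $\mathcal P$ have a subdivision in $\mathcal L(G)$ with matching terminals. For a fixed $\Gamma$, scan the vertices of $\mathcal L(G)$ in topological order. A *state* records:

- a predecessor-closed set $D$ of vertices of $\Gamma$ already placed;
- for each arc leaving $D$, the last vertex of the partial path representing that arc.

At a vertex $z$, the possible moves are as follows.

1. Leave $z$ unused.
2. Append $z$ to one partial path whose last vertex is an in-neighbour of $z$.
3. Place at $z$ a vertex $u\notin D$ whose in-neighbours all lie in $D$. This requires all partial paths for arcs entering $u$ to end at in-neighbours of $z$. Complete those paths at $z$, and start a path at $z$ for each arc leaving $u$.

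At a terminal $z$, the only allowed move is to place the corresponding terminal of $\Gamma$. Terminals of $\Gamma$ may be placed nowhere else.

Each vertex is processed once, so the runs that place all of $\Gamma$ describe exactly its subdivisions in $\mathcal L(G)$. No directed path contains two arcs leaving $D$, so there are at most $m$ such arcs. Each step therefore has $O_{k,N}(|E|^m)$ states and $O_{k,N}(1)$ moves per state. Dynamic programming takes time $O_{k,N}(|E|^{m+1})$.

For every field $F$, the network has a solution over $F$ exactly when some member of $\mathcal P$ that passes this test realizes $M$ over $F$. The stored table thus decides solvability and gives a solution over the smallest field.

Finally, among the members that pass the test and realize $M$ over a finite field, choose one with the fewest vertices of in-degree at least 2. Passing from a realizing subgraph to a reduced circuit never increases this number. By Lemma 4, the chosen member gives a solution with the minimum number of encoding links. ∎

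## 7. The lower bound

The construction uses multiplication on the sides of a triangle, as in von Staudt's constructions and Dowling geometries. It also uses the Fano configuration to force characteristic 2. For related network constructions, see [7, 8].

Call the three messages $X,Y,Z$. They are the initial *signals*. To create a new signal in the span of two earlier ones, add a node that receives copies of both and has a single outgoing link. The head of that link distributes copies wherever they are needed.

A *test* $(f_1,\dots,f_s\Rightarrow X)$ is a sink that receives the listed signals and demands $X$, and similarly for $Y$ and $Z$. The resulting network has a solution over $F$ exactly when the signals can be chosen in their prescribed spans so that, in every test, the demanded message lies in the span of the listed signals.

For nonzero $\alpha,\beta,\gamma$, write
$$\mathsf a(\alpha)=X-\alpha Y,\qquad \mathsf b(\beta)=Y-\beta Z,\qquad \mathsf c(\gamma)=X-\gamma Z.$$
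We identify signals that differ by a nonzero factor.

**A free parameter (two tests).** Take $f\in\langle X,Y\rangle$, with tests $(f,Y\Rightarrow X)$ and $(f,X\Rightarrow Y)$. They hold exactly when $f=\mathsf a(\alpha)$ for some $\alpha\ne0$. A signal $\mathsf b(\beta)$ is created in the same way.

**Products and quotients (one test each).** In each row of the table, the test forces one coefficient of $f$ to vanish and another to be nonzero. This determines $f$ up to a nonzero factor.

| $f$ lies in the span of | Test | Result |
|---|---|---|
| $\mathsf a(\alpha),\ \mathsf b(\beta)$ | $f,Z\Rightarrow X$ | $\mathsf c(\alpha\beta)$ |
| $\mathsf c(\gamma),\ \mathsf a(\alpha)$ | $f,Z\Rightarrow Y$ | $\mathsf b(\gamma/\alpha)$ |
| $\mathsf c(\gamma),\ \mathsf b(\beta)$ | $f,Y\Rightarrow X$ | $\mathsf a(\gamma/\beta)$ |

**Inequality (one test).** The test $(\mathsf a(\alpha),\mathsf a(\alpha')\Rightarrow Y)$ holds exactly when $\alpha\ne\alpha'$.

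**Equality (two tests).** Take $f=\lambda\mathsf a(\alpha)+\mu Z$. The test $(f,Y,Z\Rightarrow X)$ forces $\lambda\ne0$. The test $(f,\mathsf a(\alpha')\Rightarrow Z)$ then holds exactly when $\mu\ne0$ and $\alpha=\alpha'$.

**Characteristic 2 (two tests).** Take $f=\lambda\mathsf a(1)+\mu Z$. The test $(f,\mathsf b(1)\Rightarrow X)$ holds exactly when $\mu=\lambda\ne0$. The test $(f,\mathsf c(1)\Rightarrow Y)$ holds exactly when $\mu=-\lambda\ne0$. Both can be satisfied exactly in characteristic 2.

*Proof of Theorem 2.* Build the network as follows.

1. Create one free signal of type $\mathsf a$ and one of type $\mathsf b$, using four tests. Rescaling the messages does not affect any test, so we may assume these signals are $\mathsf a(1)$ and $\mathsf b(1)$.
2. Form $\mathsf c(1)$ and force characteristic 2, using three tests.
3. Create a free signal $\mathsf a(\zeta)$, and form $\mathsf c(\zeta)$ and $\mathsf b(\zeta)$, using four tests.
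4. From $\mathsf a(\alpha)$ and $\mathsf b(\alpha)$, five tests produce in turn
$$\mathsf c(\alpha^2),\quad\mathsf a(\alpha^2),\quad\mathsf c(\alpha^3),\quad\mathsf a(\alpha^3),\quad\mathsf b(\alpha^3).$$
Perform this cubing $j$ times, starting from $\alpha=\zeta$.
5. Impose $\zeta^{3^j}=1$ and $\zeta^{3^{j-1}}\ne1$, using three tests.

The network has $5j+14$ demands. It has a solution over $F$ exactly when $F$ has characteristic 2 and contains an element of multiplicative order $3^j$. The order of 2 modulo $3^j$ is $2\cdot3^{j-1}$. Hence the smallest such field has $2^{2\cdot3^{j-1}}$ elements. ∎

**Remark.** The polynomial-time conclusion of Theorem 1(c) requires a bound on $N$ even when $k=3$, unless P = NP. Given a graph, create a parameter $\alpha_v$ with $\alpha_v^3=1$ for each vertex, and impose $\alpha_u\ne\alpha_v$ for each edge. The resulting network is solvable exactly when the graph is 3-colourable. Hardness with three messages was already shown in a layered model by Bérczi-Kovács and Király [13].

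The main remaining question is whether the number of encoding links can be bounded by a polynomial in $k$ and $N$.
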